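# Relative hyperbolicity, thickness and divergence of graph braid groups

Claude

*Autonomous unpublished manuscript*

We determine, for every finite connected graph $\Gamma$ and every $n\ge3$, whether the graph braid group $B_n(\Gamma)$ is relatively hyperbolic. This answers a question of Genevois and Berlyne for every number of particles except two. We show that the groups which are not relatively hyperbolic are thick, and we compute their divergence. It is quadratic, except for an explicit family on three particles, including $B_3(K_5)$ and $B_3(K_{3,3})$, where it is cubic.

## 1. Introduction

Let $\Gamma$ be a finite connected graph. Its *unordered configuration space* $UC^{\rm top}_n(\Gamma)$ is the space of $n$-element subsets of $\Gamma$, thought of as arrangements of $n$ particles. The *graph braid group* $B_n(\Gamma)$ is the fundamental group of this space. Abrams [Abr00] and Świątkowski [Świ01] showed that it acts geometrically on a CAT(0) cube complex, and one would like to read its large-scale geometry from $\Gamma$.

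Genevois [Gen21] determined when $B_n(\Gamma)$ is hyperbolic, acylindrically hyperbolic, or hyperbolic relative to abelian subgroups. He left relative hyperbolicity in general as an open problem [Gen21, Question 5.7], giving a sufficient condition for $n=2$. Berlyne found two criteria for $B_n(\Gamma)$ to split freely [Ber23, Lemmas 4.1 and 4.2]. He also showed that peripheral subgroups need not lie in braid groups of proper subgraphs [Ber23, Theorem 4.4], and he closed his paper by posing the problem again [Ber23, Question 5.5]. An and Oh [AO26] have since found more examples of this kind on two particles, and An, Oh and Park [AOP26] have described the product regions of $B_n(\Gamma)$.

We solve the problem for $n\ge3$. Graphs may have loops and multiple edges, and vertices of valence two are suppressed. We assume that $\Gamma$ has an *essential* vertex, one of valence at least three, since otherwise $B_n(\Gamma)$ is cyclic. A *branch* at a vertex $v$ is a component of the topological space $\Gamma-v$. A tree is *linear* if its essential vertices lie on a segment. A *generalized theta graph* consists of two vertices joined by at least three edges. Relative hyperbolicity is always with respect to proper subgroups.

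**Theorem 1.** *Let $n\ge3$. Then $B_n(\Gamma)$ is relatively hyperbolic if and only if one of the following holds.*

- **(R1)** *Some essential vertex has a branch that is an interval, or at least $n-1$ branches that are trees.*
- **(R2)** *$n=4$ and $\Gamma$ is a generalized theta graph.*
- **(R3)** *$n=3$ and some essential vertex has a branch that is a linear tree.*
- **(R4)** *$n=3$ and $\Gamma$ is either a triangle whose edges may be multiple, or a copy of $K_4$ in which two adjacent edges may be multiple.*

A Coxeter group is either relatively hyperbolic or thick [BHS17], in the sense of Behrstock, Druţu and Mosher [BDM09]. We prove the same dichotomy here, and determine the divergence on the thick side.

**Theorem 2.** *Let $n\ge3$ and suppose that none of (R1)–(R4) holds.*

1. *Suppose that $n=3$, and that either $\Gamma$ has no two disjoint cycles or some vertex has a branch that is a tree. Then $B_n(\Gamma)$ is thick of order at most two, and its divergence is cubic.*
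2. *In all other cases $B_n(\Gamma)$ is thick of order at most one, and its divergence is quadratic.*

Relatively hyperbolic groups have at least exponential divergence [Sis12, Theorem 1.3], so we obtain the following.

**Corollary 3.** *For $n\ge3$, the divergence of $B_n(\Gamma)$ is quadratic, cubic, or at least exponential (possibly infinite). It can be cubic only if $n=3$.*

For example, $B_3(K_m)$ is relatively hyperbolic for $m=4$, has cubic divergence for $m=5$, and has quadratic divergence for $m\ge6$. Cubic divergence also occurs for $K_{3,m}$ with $m\ge3$ and for wheels with at least four spokes. By [BC12], none of the cubic examples is quasi-isometric to a right-angled Artin group.

Our peripheral subgroups come from colourings of the particles, rather than from subgraphs. To prove thickness, we start from the braids in which two particles exchange places at a vertex, and connect them by chains of commuting elements. On three particles this can fail, and we then drive all three in single file through the graph. The graphs in (R3) and (R4) are those which leave too little room to do so. The case $n=2$ is not settled here.

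**Outline of the paper.** Section 2 contains background, and general criteria for relative hyperbolicity and thickness. Section 3 shows that (R1)–(R4) imply relative hyperbolicity. Section 4 proves thickness in the remaining cases, which completes Theorem 1. Section 5 gives the lower bounds on divergence, which complete Theorem 2. Section 6 lists open questions.

## 2. Background

### 2.1. *Cube complexes*

Distances and geodesics in a CAT(0) cube complex are taken in its 1-skeleton. A *flat rectangle* is an isometrically embedded grid $[0,a]\times[0,b]$.

The shortest geodesics between two convex subcomplexes $C,C'$ span a convex subcomplex, called their *bridge*. It is a product $I\times F$. The hyperplanes crossing $I$ are those separating $C$ from $C'$, and the hyperplanes crossing $F$ are those crossing both. The bridge meets each of $C,C'$ in a copy of $F$. See [CFI16, Lemma 2.18] and [Gen16, Section 2].

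**Theorem 2.1** (Genevois [Gen16], [Gen17, Theorem 5.2]). *Let $G$ act geometrically on a CAT(0) cube complex, and let $\mathcal Q$ be an invariant, locally finite family of convex subcomplexes. Suppose that boundedly many hyperplanes cross any two distinct members, and that every flat rectangle with both sides sufficiently long lies in a member. Then $G$ is hyperbolic relative to the stabilizers of orbit representatives of $\mathcal Q$.*

Given a map $Y\to X$, a *lift* of a path or rectangle in $\widetilde X$ will mean a lift to $Y$ of its projection to $X$.

**Corollary 2.2.** *Let $Y\to X$ be a local isometry of compact non-positively curved cube complexes, with $X$ connected. Suppose that, for some $L$:*

1. *every flat rectangle with both sides of length at least $L$ has a lift;*
2. *no geodesic of length $L$ has two distinct lifts;*
3. *for every flat rectangle $[0,L]\times[0,1]$, each lift of $[0,L]\times\{0\}$ extends to the rectangle;*
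4. *some vertex of $X$ has two preimages lying in non-simply connected components of $Y$, possibly the same one.*

*Then $\pi_1X$ is hyperbolic relative to the fundamental groups of the components of $Y$, and these are proper subgroups.*

*Proof.* The elevations to $\widetilde X$ of the non-simply connected components form an invariant, locally finite family of convex subcomplexes. Let $I\times F$ be the bridge of two distinct elevations. Then $F$ has diameter less than $L$, by (2) if they intersect and by (3) if they do not. So boundedly many hyperplanes cross both, and Theorem 2.1 applies. By (4) there are at least two elevations. Each is unbounded and has bounded projection to the others, so none is cocompact under all of $\pi_1X$. ∎

### 2.2. *Graph braid groups*

Write $G=B_n(\Gamma)$ and let $V$ be the set of essential vertices. For $A\subseteq V$, let $\Gamma[A]$ be the induced subgraph.

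We use Świątkowski's cube complex $X$. Its vertices are *states*, which record the occupied vertices of $V$ and the number of particles on each component of $\Gamma-V$. Its edges are *moves*. A move along a half-edge $h$ at $v\in V$ takes the particle occupying $v$ onto $h$ or, if $v$ is vacant, brings the nearest particle along $h$ to $v$. Moves available at a state span a cube exactly when they involve distinct particles and distinct vertices. The complex $X$ is non-positively curved and is a deformation retract of $UC_n^{\rm top}(\Gamma)$ [Świ01]. In particular, $G$ is torsion-free.

In $\widetilde X$ the particles can be named consistently, so each hyperplane is labelled by a particle and a half-edge. Crossing hyperplanes involve different particles and different vertices.

Along a path in $\widetilde X$, a particle *backtracks at $v$* if two consecutive moves of that particle are mutually inverse moves at $v$. It is *confined* if the edges it traverses from end to end form a forest.

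**Lemma 2.3.** *Consider a geodesic in $\widetilde X$.*

1. *If a particle backtracks at $v$, then it leaves $v$ and returns, and another particle visits $v$ in between.*
2. *If all particles are confined and at most one of them backtracks, the geodesic has length less than a constant $L=L(\Gamma,n)$.*

*Proof.* If no other particle visits $v$ between the two inverse moves, they commute with all intermediate moves and cancel. This proves (1). A confined particle that does not backtrack makes at most $2|V|$ moves. Between the moves of such particles, the remaining particle moves alone, so by (1) it does not backtrack there. This proves (2). ∎

Fix this $L$. A *large product* is an isometrically embedded subcomplex $F_1\times F_2\subseteq\widetilde X$ whose factors both have diameter at least $L$.

**Lemma 2.4.** *Let $n=3$. In a large product, one factor moves a single particle $z$, and the vertices it uses form a set $B$ with $\Gamma[B]$ connected and containing a cycle. The other factor does not move $z$, and uses a set $A$ disjoint from $B$. If $\Gamma[A]$ has no cycle, then it is a tree, and the other two particles visit a common vertex of it.*

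*Proof.* The factors use disjoint sets of particles and of vertices, so one of them moves a single particle. By Lemma 2.3 this particle is not confined. If $\Gamma[A]$ has no cycle, the other two particles are confined. They must then backtrack, so they visit a common vertex. The vertices visited by one particle span a connected subgraph, so $\Gamma[A]$ is connected. ∎

When $\Gamma[A]$ is a tree we call the product *ordinary*, and call $z$ its *blue* particle. It is the only particle that traverses a cycle.

Let $\mathcal C$ be the universal cover of $UC_n^{\rm top}(\Gamma)$. We call its points *configurations*. For $\sigma\in\mathcal C$ and $U\subseteq\Gamma$, consider loops at the image of $\sigma$ in which the particles in $U$ move inside $U$ and the others stay still. Lifting them at $\sigma$ gives a subgroup $G(\sigma,U)$ of the deck group $G$. It does not change along a path during which no particle enters or leaves $U$. By [Gen21, Lemma 3.5, Proposition 3.10 and Lemma 4.3]:

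- if $U$ and $U'$ are disjoint, then $G(\sigma,U)$ and $G(\sigma,U')$ generate their direct product;
- $G(\sigma,U)\ne1$ exactly when some component of $U$ contains a cycle and a particle, or contains a tripod and two particles.

### 2.3. *Thickness and divergence*

The *divergence* of a group at $r$ is the supremum, over elements $a,b,c$ with $d(a,b)\le r$, of the length of a shortest path from $a$ to $b$ avoiding the ball of radius $\delta\,d(c,\{a,b\})-\lambda$ about $c$. For one-ended groups, its growth type is a quasi-isometry invariant, independent of $0<\delta\le1/2$ and $\lambda\ge2$ [DMS10].

A family of subsets of a metric space is a *network* if, for some $\tau$, their $\tau$-neighbourhoods cover the space and any two members are joined by a chain in which consecutive $\tau$-neighbourhoods have unbounded intersection. A space is *thick of order at most $d$* if it has a network whose members, with the restricted metric, are uniformly thick of order at most $d-1$. The only spaces of order zero that we need are quasi-isometric to the plane. Thick groups are not relatively hyperbolic [BDM09, Corollary 7.9].

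We use two equivalence relations on the non-trivial elements of $G$ that lie in a copy of $\mathbb Z^2$. The relation $\sim_1$ is generated by setting $g\sim_1h$ when $\langle g,h\rangle\cong\mathbb Z^2$. The group permutes its classes by conjugation. The relation $\sim_2$ is generated by merging two $\sim_1$-classes whenever their stabilizers intersect non-trivially. The next proposition adapts arguments from [AAS07], [BDM09] and [BD14].

**Proposition 2.5.** *Let $d\in\{1,2\}$. If $G$ preserves a $\sim_d$-class, then $G$ is thick of order at most $d$ and its divergence is $O(r^{d+1})$.*

*Proof.* Fix $g$ in the class and a finite symmetric generating set $S$. The relations $g\sim_d sgs^{-1}$, for $s\in S$, are witnessed by finitely many subgroups isomorphic to $\mathbb Z^2$. If $d=2$ they also involve finitely many triples $(k,a,b)$ with $k\neq1$, $a\sim_1kak^{-1}$ and $b\sim_1kbk^{-1}$, and we include subgroups witnessing these relations too.

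All these subgroups are undistorted, since $G$ is CAT(0). Take $\tau$ larger than the lengths of the elements $s$ and $k$. Join two left cosets of the chosen subgroups when their $\tau$-neighbourhoods have unbounded intersection, and call the union of a connected component a *cluster*. Clusters are uniformly thick of order at most one. If $d=1$, the cluster of a chosen subgroup containing $g$ is preserved by $S$, so it equals $G$. If $d=2$, each $k$ preserves the clusters of the subgroups containing $a$ and $b$, so both contain $\langle k\rangle$. The clusters therefore form a network.

For divergence, write $a\approx_d b$ if there is a $C$ such that, for all $r\geq1$, each of $a^{\pm r}$ is joined to each of $b^{\pm r}$ by a path of length at most $Cr^d$ outside $B(1,r/C-C)$. This relation is transitive, and $a\sim_1b$ implies $a\approx_1b$.

*Claim.* Suppose $a\approx_d a$, and $a\approx_d tat^{-1}$ for all $t$ in a finite set $T$. Then there are $M,C$ such that any product $w$ of at most $r$ elements of $T$ is joined to $a^{Mr}$ by a path of length at most $Cr^{d+1}$ outside $B(1,|w|/C-C)$.

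Let $w_i$ be the successive prefixes of $w$. Translates of the given paths join $w_ia^{Mr}$ to $w_{i+1}a^{Mr}$, and $wa^{Mr}$ to $wa^{-Mr}$. Each has length $O(r^d)$ and, for large $M$, avoids $B(1,r)$. Since $\langle a\rangle$ is undistorted, one of the two rays $j\mapsto wa^{\pm j}$ avoids $B(1,|w|/C-C)$, for a uniform $C$. Following that ray back to $w$ proves the claim.

Taking $T=\{k^{\pm1}\}$ shows that $k\approx_2a$ whenever $k\ne1$ stabilizes the $\sim_1$-class of $a$. Hence $\sim_2$ implies $\approx_2$. Taking $a=g$ and $T=S$ now gives the bound on divergence. ∎

## 3. Relatively Hyperbolic Graph Braid Groups

### 3.1. *Free products and theta graphs*

The first argument follows the method of [Ber23, Section 4.1].

**Proposition 3.1.** *If (R1) holds, then $G\cong H*\mathbb Z$ for some $H$. In particular, $G$ is relatively hyperbolic.*

*Proof.* Let $v$ be the vertex in (R1). Distribute $n-1$ particles among its branches, either all in an interval or one in each of $n-1$ trees. Choose distinct half-edges $h_0,h_1,h_2$ at $v$, with $h_0$ in an occupied branch and $h_1$ in a different branch. Let $J$ be the hyperplane of $X$ dual to moves along $h_2$ made while the other particles have this distribution. It is simply connected.

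Park $n-2$ of the particles, and put two more on $h_0$ and $h_1$, so that the parked particles and the one on $h_0$ have the chosen distribution. Exchange the last two by the passages $h_1\to h_2$, $h_0\to h_1$, $h_2\to h_0$. This loop uses $h_2$ twice, with different distributions of the other particles, so it crosses $J$ exactly once. Thus $J$ is non-separating, and cutting along it gives the splitting. ∎

**Proposition 3.2.** *If (R2) holds, then $G$ is hyperbolic relative to a product of two non-trivial free groups.*

*Proof.* Let $u,v$ be the two vertices. A vertex of $Y$ is a state with two red and two blue particles, such that no red particle occupies $v$, no blue particle occupies $u$, and on each edge the red particles are nearer to $u$ than the blue ones. Permit red moves at $u$ and blue moves at $v$. Then $Y$ is a product of two connected graphs with cycles, and $Y\to X$ is a local isometry. We check the conditions of Corollary 2.2.

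In a flat rectangle, one direction uses only $u$ and the other only $v$. If both sides are long, each direction moves two particles. Colour them accordingly. This gives a lift, since each particle reaches its vertex while those of the other colour stay still.

If a geodesic has two lifts, only particles with the same colour in both can move. So at most one particle moves at each vertex, and the geodesic is short. Next suppose a forbidden move, say of a red particle to $v$, commutes with every move of a lifted geodesic. Then only the other red particle moves, and again the geodesic is short. Finally, a state with two particles on each of two edges has two colourings. ∎

### 3.2. *Three particles*

Suppose that $n=3$, that (R1) fails, and that (R3) or (R4) holds. Then $\Gamma$ has no loops and all its vertices are essential.

Given an embedded path $P$ in $\Gamma$, possibly a single vertex, attach a *leg* to $P$ for each half-edge at a vertex of $P$ that is not in $P$. Mapping each leg onto the corresponding open edge immerses the resulting tree in $\Gamma$. We call it the *track* on $P$, and choose tracks as follows.

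- In case (R3), take the linear tree branch $T$, at the vertex $a$ say. It is an embedded track.
- For a triangle, take the tracks on its three vertices.
- For $K_4$, name the vertices $a,b,c,d$ so that only $ab$ and $ac$ may be multiple. Take the tracks on the vertex $a$ and on the path $bdc$.

In case (R4), inspection shows the following.

> $(\dagger)$ If an edge $uw$ lies in none of the chosen paths, then every cycle passes through $u$ or $w$.

**Construction 3.3.** A *marking* of a state consists of a choice of one blue particle, a chosen track $T$, and lifts to $T$ of the other two particles, which are red. We require:

> $(*)$ Some connected subset of $T$ contains both lifts and a vertex, and its image in $\Gamma$ misses the blue particle.

If the blue particle occupies a vertex $t$ of $T$, then $(*)$ says that the red particles lie in a common component of $T-t$ containing a vertex. If it occupies any other vertex, $(*)$ is automatic.

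A move at a marked state is *forbidden* if it takes a red particle off the free end of a leg, or takes the blue particle to a vertex at which $(*)$ fails. Every other move carries the marking to a marking. Indeed, the set in $(*)$ can be extended along the trajectory of a red particle, and a blue particle leaving a vertex can be kept close to it.

In case (R4), the vertices of $Y$ are the marked states. In case (R3), they are the marked states with all three particles in $T$, together with the unmarked states with at most two particles in $T$. The marking is forgotten when the blue particle reaches $a$, a particle that enters $T$ as the third becomes blue, and no move at an unmarked state is forbidden. In both cases, the edges of $Y$ are the moves that are not forbidden.

If two permitted moves span a square of $X$, the boundary of the square lifts. To see this, note that at most one of the moves is blue, and the red one is still permitted after it. In case (R3), the same reasoning covers every square with a marked corner, by regarding a particle at $a$ as blue. Filling in cubes gives a local isometry $Y\to X$.

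**Lemma 3.4.** *Consider a lifted geodesic consisting of marked states. If one red particle stays still and the blue particle is confined, the geodesic has length less than $L$.*

*Proof.* Red particles are always confined, so it suffices to show that the blue particle does not backtrack. Suppose it leaves a vertex $t$ and returns. In between, the other red particle moves alone and visits $t$. It does not backtrack, so it ends in a different component of $T-t$ from the one where it started. But by $(*)$ it starts and ends in the component containing the stationary red particle. ∎

**Proposition 3.5.** *If (R3) or (R4) holds, then $G$ is relatively hyperbolic.*

*Proof.* By Proposition 3.1 we may assume that (R1) fails. We check the four conditions of Corollary 2.2.

(1) Let $R$ be a flat rectangle with long sides, and use the notation of Lemma 2.4. In case (R4), $(\dagger)$ shows that $R$ is ordinary and that $\Gamma[A]$ lies in a chosen path. In case (R3), $R$ lifts to the unmarked part of $Y$ unless one of its states has all three particles in $T$. If it has such a state, then $a\in B$, so the other two particles stay in $T$, and we reach the same conclusion.

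Colour $z$ blue. A red particle outside $\Gamma[A]$ lies on an edge with exactly one endpoint in $A$, and this determines its lift. It can reach that endpoint while $z$ stays still, so $z$ is not between them. Also $z\notin\Gamma[A]$. Hence $(*)$ holds, and $R$ lifts.

(2) Suppose a geodesic has two lifts. They differ at every state, so they consist of marked states.

Suppose first that some particle is red in both markings and has different lifts. Then we are in case (R4), and the particle lies on an edge $uw$ outside the chosen paths, with lifts on the legs at $u$ and at $w$. It therefore cannot move. The blue particle of the first marking is either red in the second, or blue in both and so never visits $u$ or $w$. Either way it is confined, and Lemma 3.4 applies.

Otherwise the markings have different blue particles $x$ and $z$, and the third particle $y$ has the same lift in both. All three particles then move in one track $T$. Whenever $x$ or $z$ occupies a vertex $t$, the other two particles lie in a common component of $T-t$ containing a vertex. There are at most two components of $T-t$ containing a vertex. By Lemma 2.3, it suffices to show that neither $x$ nor $z$ backtracks.

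Take a backtrack of $x$ or $z$ of least duration. Say $x$ leaves $t$ along an edge $e$ and returns. During this interval $x$ stays on $e$ and $z$ does not backtrack.

Suppose $z$ visits $t$ during the interval. Then it passes from one of the two components of $T-t$ containing a vertex to the other. At the time of its visit $x$ lies in one of these components, so $z$ arrives or leaves along $e$. It cannot arrive along $e$, since $x$ is in the way. It cannot leave along $e$, since it would then block the return of $x$.

So $z$ stays in one component $K$ of $T-t$. The particle $y$ starts and ends in $K$, and it must visit $t$. It therefore backtracks at a vertex outside $K$. No other particle visits that vertex during the interval, contradicting Lemma 2.3.

(3) Suppose a lift of the long side does not extend. Then the transverse move is forbidden all along the lifted geodesic, which uses neither the particle nor the vertex of that move.

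Suppose the move would take a red particle from a leg at $u$ to a vertex $w$. The blue particle then visits neither $u$ nor $w$. It is confined, by $(\dagger)$ in case (R4) and because $w=a$ in case (R3). So Lemma 3.4 applies.

Suppose instead that the move would take the blue particle to $t$. Then the red particles do not share a component of $T-t$ containing a vertex. They never visit a common vertex, so neither backtracks, and the geodesic is short.

(4) Put the particles on three different edges at a vertex of a track. Any one of them may be coloured blue, and the exchange of the other two at this vertex is then an essential loop in $Y$. ∎

## 4. Thick Graph Braid Groups

Throughout this section $n\ge3$ and none of (R1)–(R4) holds. Thus $\Gamma$ has no loops, all vertices are essential, and every branch contains a vertex. For each branch $K$ at $u$, the graph $K\cup u$ contains a cycle. If $K$ is a tree, every leaf of the subtree spanned by its vertices is joined to $u$ by at least two edges.

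The word *class* means $\sim_d$-class for a fixed $d$. Statements hold for both values of $d$ unless one is specified.

### 4.1. *Classes at a vertex*

A *star* at $u$ is a connected open neighbourhood of $u$ whose closure contains no other vertex. Let $\operatorname{St}(u)$ be the union of all stars at $u$. A set of particles is *near $u$* if it is the set of all particles in some star at $u$. Unions and intersections of sets near $u$ are near $u$.

Suppose $\{p,q\}$ is near $u$ in a configuration $\sigma$, with star $U$. Then $G(\sigma,U)\ne1$. If also $G(\sigma,\Gamma-U)\ne1$, the non-trivial elements of these two groups lie in a single class. We denote it by $[u;p,q]$ and say that it is *defined*. It stays constant as long as the pair stays near $u$.

**Definition 4.1.** Let $\mathcal S$ be a component of the set of configurations with all particles in $\operatorname{St}(u)$. The vertex $u$ is *good* if some class $[u;p,q]$ is defined on $\mathcal S$ and all those defined on $\mathcal S$ coincide. We then write $c_u(\sigma)$ for this class, where $\sigma\in\mathcal S$.

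A *stack* on an edge $e=uw$ is a configuration with all particles in the interior of $e$. The edge is *tight* if, for a stack, the classes of the pair near $u$ and of the pair near $w$ are defined and equal. It is *matched* if $u$ and $w$ are good and $c_u=c_w$ on stacks.

By equivariance, these notions do not depend on the choice of $\mathcal S$ or of the stack. A tight edge between good vertices is matched.

**Lemma 4.2.** *Let $T\subseteq\Gamma$ be an open tree containing a vertex. Suppose its vertices are good and the edges of $T$ joining them are matched. Then, on each component of the set of configurations in $T$, all defined classes $[u;p,q]$ with $u\in T$ coincide.*

*Proof.* Let $N\subseteq UC_n^{\rm top}(T)$ consist of the arrangements contained in the open star in $T$ of a single vertex. We claim that $\pi_1N\to B_n(T)$ is onto (compare [FS05]).

Cut $T$ at the midpoint of an edge $e$ joining two vertices, obtaining $T_1$ and $T_2$. By [Ber23, Theorem 3.5], $B_n(T)$ is the fundamental group of a segment of groups with vertex groups $B_i(T_1)\times B_{n-i}(T_2)$. All base points can be taken in the contractible set of arrangements on $e$. Hence $B_n(T_1\cup e)$ and $B_n(T_2\cup e)$ generate $B_n(T)$, and the claim follows by induction.

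The preimage of $N$ in the given component is therefore connected. Since the edges are matched, the classes $c_u$ define a locally constant function on it, which must be constant. Finally, any defined class $[u;p,q]$ is a value of this function, since the other particles can be brought into the star of $u$ within $T$. ∎

**Lemma 4.3.** *Suppose that all vertices are good and are connected by matched edges. Alternatively, suppose that $\Gamma$ has no cut vertex and that the same holds for all vertices other than one vertex $a$. Then $G$ preserves a class.*

*Proof.* Choose a spanning tree of matched edges on the vertices concerned. Let $Z$ consist of the midpoints of all other edges between these vertices, together with $a$ in the second case. Lemma 4.2 applies to $T=\Gamma-Z$, and assigns a class equivariantly to each component of the set of configurations in $T$. It suffices to show that this class is unchanged when one particle passes through a point $m\in Z$ while the others lie in $T$.

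During such a passage we may arrange the other particles in $T$ as we please. It is enough to arrange a pair near a vertex of $T$ with defined class, since that class then persists throughout the passage.

In the second case, classes at a good vertex are always defined. In the first case, $m$ lies on an edge $e=uw$. If $n\ge4$, put all the other particles on $e$ between $u$ and $m$. If $n=3$, we need one of the branches at $u$ and at $w$ containing $e$ to have a cycle. If the branch at $u$ is a tree, then a leaf of it other than $w$, or another branch at $u$, gives a cycle through $u$ avoiding $w$. One of these exists, as $\Gamma$ is not a generalized theta graph by the failure of (R3). ∎

**Lemma 4.4.** *A cut vertex $u$ is good, unless possibly $n=3$ and $u$ has a tree branch.*

*Proof.* Let $\sigma\in\mathcal S$, and let $\{p\}$ be near $u$, with star $U$. Since (R1) fails, $G(\sigma,K-U)\neq1$ for some branch $K$. This group commutes with the group of the complement of $K-U$. The latter is non-trivial, as the complement is connected and contains $p$ and a cycle. It also contains the groups $G(\sigma,K'-U)$ of the other branches. So the non-trivial elements of all these groups lie in one class $[u;p]$.

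This class is locally constant, and it equals $[u;p,q]$ whenever that is defined. Some class $[u;p,q]$ is defined: put all particles in one branch, chosen to contain a cycle if $n=3$. It remains to show that $[u;p]=[u;q]$ when $\{p\}$ and $\{q\}$ are both near $u$.

We may assume that $[u;p,q]$ is undefined. Then each of the other $n-2$ particles lies in a tree branch, and no two of them lie in the same branch. Let $K_p$ and $K_q$ be the branches containing $p$ and $q$. The class $[u;p]$ comes from a group supported in $K_q$, and $[u;q]$ from one supported in $K_p$. If $K_p\ne K_q$, these groups commute. If $K_p=K_q=K$ and some particle lies outside $K$, both commute with $G(\sigma,\Gamma-K)\ne1$. The only remaining case is that $n=3$ and all particles lie in one tree branch. ∎

### 4.2. *Four or more particles*

**Proposition 4.5.** *If $n\ge4$, then $G$ preserves a $\sim_1$-class.*

*Proof.* Every edge is tight, because the pairs at the two ends of a stack lie in disjoint stars. Cut vertices are good by Lemma 4.4.

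Let $u$ be any other vertex, and suppose that $n\ge5$ or that $\Gamma-u$ contains a cycle. In a given configuration, any two pairs near $u$ are joined by a chain of pairs near $u$ in which consecutive pairs share a particle. Two such pairs lie in a star $U$ containing exactly three particles. Their groups both commute with $G(\sigma,\Gamma-U)\ne1$, so their classes agree. Thus $u$ is good.

Lemma 4.3 now applies, unless $n=4$ and $\Gamma-a$ is a tree for some $a$. In that case $\Gamma$ has no cut vertex. The tree has at least two vertices, since (R2) fails. So $\Gamma-u$ contains a cycle for every $u\ne a$, and the second case of Lemma 4.3 applies. ∎

### 4.3. *Three particles*

Let $n=3$. For distinct half-edges $h,h'$ at $u$, place $y$ at $u$, $x$ on $h$ and $z$ on $h'$. Write $h\equiv h'$ if $[u;x,y]$ and $[u;y,z]$ are defined and equal.

Any configuration with two pairs near $u$ can be deformed to one of this form, keeping both pairs near $u$. Placing the particles on three different half-edges shows that $h\equiv h_0\equiv h'$ implies $h\equiv h'$. Hence $u$ is good as soon as one half-edge is related to all the others.

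Now let $e=uw$ be an edge, and let $K\ne e$ be a component of $\Gamma-\{u,w\}$. Put $x,y$ on $e$, with $y$ nearer to $w$, and put $z$ in $K$. Say that $e$ is *open over $K$* if $[u;x,y]$ and $[w;x,y]$ are defined and equal. This does not depend on the position of $z$ in $K$. It holds if $K$ contains a cycle, since both classes then contain the loops of $z$ in $K$.

If $z$ lies on a half-edge $h\subseteq K$ at $w$, we can compare the three classes $[u;x,y]$, $[w;x,y]$ and $[w;y,z]$. The first and third are unchanged when $z$ moves through $w$ onto $e$. We obtain the following rule, which also holds with $u$ and $w$ exchanged.

> $(\triangle)$ Any two of the statements "$e$ is open over $K$", "$e\equiv h$ at $w$" and "$e$ is tight" imply the third.

A *cyclic partition* is a partition $V=A\sqcup B$ such that $\Gamma[A]$ and $\Gamma[B]$ are both connected and both contain cycles. One exists whenever $\Gamma$ has two disjoint cycles.

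**Lemma 4.6.** *Let $e=uw$ be an edge.*

1. *If $u\in A$ and $w\in B$ for a cyclic partition, then $e$ is tight. If moreover $u$ is not a cut vertex, then $u$ is good.*
2. *If $u$ is good, $e$ is tight and $w$ is not a cut vertex, then $w$ is good.*
3. *If $u$ is good, neither endpoint is a cut vertex, and some cycle avoids both endpoints, then $e$ is tight.*

*Proof.* (1) Put $x$ at $u$, $y$ on $e$ and $z$ at $w$. The classes $[u;x,y]$ and $[w;y,z]$ contain the non-trivial elements of the commuting groups $G(\sigma,\Gamma[B])$ and $G(\sigma,\Gamma[A])$, respectively. So $e$ is tight.

Now put $y$ at $u$, $z$ on $e$, and $x$ on another half-edge $h$ at $u$. The class $[u;x,y]$ contains the loops of $z$ in the union of $\Gamma[B]$ and the interior of $e$. Move $x$ in $\Gamma-u$ until it first lies on an edge $e'$ between $A$ and $B$. Necessarily $e'\ne e$. This motion changes neither the loops of $z$ just described nor the class $[u;y,z]$. That class now contains the loops of $x$ in the union of $\Gamma[B]$ and the interior of $e'$. Both groups of loops commute with the loops of $y$ in $\Gamma[A]$. Hence $e\equiv h$, and $u$ is good.

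(2) Let $h\ne e$ be a half-edge at $w$, lying in the component $K$ of $\Gamma-\{u,w\}$. Since $w$ is not a cut vertex, $K$ contains a half-edge $h'$ at $u$. Both $e$ and $h'$ lie in one branch at $u$, which has a cycle because $e$ is tight. As $u$ is good, $e\equiv h'$. Applying $(\triangle)$ at $u$ shows that $e$ is open over $K$. Applying it at $w$ then gives $e\equiv h$.

(3) The edge is open over the component $K$ containing the cycle. This component contains a half-edge $h'$ at $u$, and $e\equiv h'$ because $u$ is good. Apply $(\triangle)$. ∎

Call an edge $e=uw$ *clean* if $\Gamma-\{u,w\}$ has exactly one component other than $e$, and this component contains a cycle. The endpoints of a clean edge are not cut vertices. The next lemma is the source of the relation $\sim_2$.

**Lemma 4.7.** *Let $\Lambda$ be a connected union of clean edges that is not a segment. For $d=2$, all vertices of $\Lambda$ are good and all its edges are tight.*

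*Proof.* A stack on a clean edge determines two $\sim_1$-classes, one at each end. We claim that these are preserved when the particles pass in single file to an adjacent clean edge.

Let $x,y,z$ lie in this order on $uw$, and let $wv$ be the next edge. First move $z$ onto $wv$. Then $[u;x,y]=[w;x,y]$, as $uw$ is open over the remaining component. Next move $y$ onto $wv$. Both pairs stay near $w$, and afterwards $[w;y,z]=[v;y,z]$ for the same reason. Finally move $x$ onto $wv$. This proves the claim.

The graph $\Lambda$ contains a cycle or three edges with a common vertex. In the first case, carry a stack around the cycle. The resulting braid $k$ has non-zero image in $H_1(\Gamma)$. In the second case, carry a stack from the first edge to the second, then to the third, and back to the first. The resulting braid $k$ reverses the order of the particles. In both cases $k\ne1$, and $k$ permutes the two classes of the stack. So $k^2\ne1$ stabilizes both, and the edge carrying the stack is tight for $d=2$.

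By $(\triangle)$, the endpoints of this edge are good. Parts (3) and (2) of Lemma 4.6 spread this conclusion over $\Lambda$. ∎

**Lemma 4.8.** *Let $T$ be a tree branch at a vertex $a$, and let $d=2$. If $T=\Gamma-a$, then $G$ preserves a class. Otherwise, $a$ and all vertices of $T$ are good, and all edges of $T\cup a$ are matched.*

*Proof.* Since (R3) fails, the tree $\Lambda$ spanned by the vertices of $T$ has at least three leaves. Each edge of $\Lambda$ is clean: the rest of $T$ stays attached to $a$, and a leaf outside the edge supplies a cycle. So Lemma 4.7 applies. If $T=\Gamma-a$, we conclude by Lemma 4.3.

Otherwise $a$ is a cut vertex. Lemma 4.2 gives a single class $c$ on each component of the set of configurations in $T$. Suppose all particles lie in $T$ and $\{p\}$ is near $a$. The other two particles can be brought near a vertex of $T$, so the class $[a;p]$ from the proof of Lemma 4.4 equals $c$. This settles the case left open in that proof. Hence $a$ is good, and $c_a=c$ on stacks in $T$, so the edges from $a$ into $T$ are matched. ∎

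We also need a classical result, stated in this form in [KKY16, Theorem 3.1].

**Theorem 4.9** (Lovász [Lov65]). *A multigraph of minimum valence at least three with no two disjoint cycles is one of the following: $K_5$; a wheel whose spokes may be multiple; $K_{3,p}$, for some $p\ge0$, with edges added between the three vertices of its first part; or a graph with a vertex meeting every cycle.*

**Proposition 4.10.** *If $n=3$, then $G$ preserves a $\sim_2$-class. If $\Gamma$ has two disjoint cycles and no tree branch, then $G$ preserves a $\sim_1$-class.*

*Proof.* Suppose first that $\Gamma$ has two disjoint cycles, and fix a cyclic partition. Take $d=2$ if there is a tree branch, and $d=1$ otherwise. Cut vertices are good by Lemmas 4.4 and 4.8. Together with Lemma 4.6(1), this shows that some vertex is good.

Let $u$ be good and let $e=uw$. We show that $w$ is good and $e$ is matched. If $e$ leads from one endpoint into a tree branch at that endpoint, this is Lemma 4.8. In all other cases $e$ is tight:

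- If an endpoint is a cut vertex, its branch containing $e$ has a cycle. The vertices of that branch form one side of a cyclic partition, and Lemma 4.6(1) applies.
- If $e$ crosses the fixed partition, Lemma 4.6(1) applies.
- In the remaining case, Lemma 4.6(3) applies.

So $w$ is good, either as a cut vertex or by Lemma 4.6(2). Since $\Gamma$ is connected, Lemma 4.3 finishes this case.

Now suppose that $\Gamma$ has no two disjoint cycles. It has no cut vertex, since a cut vertex has a branch containing a cycle, and this cycle is disjoint from a cycle in the closure of another branch. By Lemma 4.8 we may assume that there is no tree branch. Since (R4) fails, $\Gamma$ has at least four vertices. By Lemmas 4.7 and 4.3, it suffices to find a connected union $\Lambda$ of clean edges, not a segment, that misses at most one vertex. We go through Theorem 4.9.

- For $K_5$, take the whole graph.
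- For a wheel, take the rim. Its edges are clean unless it has length three and at most two spokes are multiple, which is (R4).
- For $K_{3,p}$ with added edges and $p\ge3$, take $K_{3,p}$.
- Let $p=2$, with first part $\{a,b,c\}$. Each of $a,b,c$ meets an added edge, so we may assume that $a$ is joined to both $b$ and $c$. Take the 4-cycle through $b$, $c$ and the second part.
- Let $p=1$. If $ab$, $bc$ and $ca$ are all multiple, take $K_{3,1}$. Otherwise, say $bc$ has multiplicity at most one. Multiplicity zero gives a tree branch at $a$, and multiplicity one gives (R4). ∎

*Proof of Theorem 1.* If one of (R1)–(R4) holds, apply Proposition 3.1, 3.2 or 3.5. Otherwise $G$ is thick by Propositions 4.5, 4.10 and 2.5, so it is not relatively hyperbolic. ∎

## 5. Lower Bounds on Divergence

### 5.1. *A criterion for cubic divergence*

We follow Levcovitz's strategy [Lev18] of bounding the lengths of paths between two hyperplanes and then summing along a chain of hyperplanes. In place of disc diagrams, we count how many half-spaces are needed to cover a path. This subsection applies to any cocompact, locally finite CAT(0) cube complex and any $L\ge1$.

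Call two hyperplanes $J,J'$ *linked* if there is a sequence of large products, the first meeting $J$ and the last meeting $J'$, in which each term contains or is contained in the next.

**Proposition 5.1.** *Let $g\in G$, and let $J$ be a hyperplane such that $gJ$ separates $J$ from $g^2J$. Suppose that $J$ and $gJ$ are separated by at least $L$ hyperplanes and are not linked. Then the divergence of $G$ is at least cubic.*

*Proof.* Fix a vertex $o$ between $J$ and $gJ$. We first show that, for some $\varepsilon>0$ and all large $r$, every path $\alpha$ from $J$ to $gJ$ outside $B(o,r)$ has length at least $\varepsilon r^2$.

Consider open half-spaces not containing $o$. The *depth* of one is the length of a longest strictly decreasing chain of such half-spaces ending with it. The $i$-th term of a longest chain has depth $i$. Put $D=\dim\widetilde X$. By Dilworth's theorem, each point of $\alpha$ lies in a half-space of depth at least $(r-1)/D$. For $\rho\le(r-1)/D$, let $N(\rho)$ be the least number of half-spaces of depth $\rho$ that cover $\alpha$.

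Choose $\rho_0$, independent of $r$, such that no half-space of depth at least $\rho_0$ contains $J$ or $gJ$. We claim that
$$N(\rho+L)>N(\rho)\qquad\text{whenever }\rho_0\le\rho\le (r-1)/D-L.$$

Suppose not, and let $H_1,\dots,H_N$ be a minimal cover at depth $\rho+L$. For each $i$, choose a chain $H_i=H_i^{\rho+L}\subset\dots\subset H_i^\rho$, indexed by depth. No $H_i$ lies in $H_j^\rho$ for $j\ne i$, since otherwise fewer than $N$ half-spaces of depth $\rho$ would cover $\alpha$. Suppose that $H_i$ and $H_j$ intersect, with $i\neq j$. Then any $H_i^s$ and $H_j^t$ intersect, both miss $o$, and are not nested. Hence every hyperplane of the $i$-th chain crosses every hyperplane of the $j$-th.

Let $R_i$ be the bridge between the subcomplexes spanned by the vertices in $H_i$ and by the vertices outside $H_i^\rho$. If $H_i$ and $H_j$ intersect, both chains cross both $R_i$ and $R_j$. A hyperplane separating $R_i$ from $R_j$ would then cross the whole $i$-th chain, and so would cross $R_i$, which is impossible. Thus $R_i\cap R_j$ is non-empty, and by the Helly property both chains cross it. It is a convex subcomplex of the product $R_i$, so it is a large product. So are $R_i$ and $R_j$.

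Since $\alpha$ is connected, there is a sequence of distinct, consecutively intersecting half-spaces $H_i$ leading from its initial point to its terminal point. By the choice of $\rho_0$, the first corresponding bridge is crossed by $J$ and the last by $gJ$. If the sequence has only one term, its bridge is still large, because $J$ and $gJ$ both cross its second factor. So $J$ and $gJ$ are linked, a contradiction. This proves the claim.

It follows that $N(\rho)\ge(\rho-\rho_0)/L$. When $N(\rho)\ge2$, the path crosses the boundary of every member of a minimal cover. Different depths give different hyperplanes, so summing over $\rho$ gives the quadratic bound.

Finally, take a path from $g^{-r}o$ to $g^ro$ avoiding $B(o,\delta r)$. For a small constant $\eta>0$ and each $|k|\le\eta r$, it has a subpath from $g^kJ$ to $g^{k+1}J$ that stays between these hyperplanes and avoids $B(g^ko,\delta r/2)$. These subpaths have disjoint interiors, so the total length is at least a constant times $r^3$. ∎

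### 5.2. *The cubic cases*

**Proposition 5.2.** *Under the hypotheses of Theorem 2(1), the divergence of $G$ is at least cubic.*

*Proof.* **Case 1: $\Gamma$ has no two disjoint cycles.** Every large product is then ordinary. Fix a half-edge $h$ lying on a cycle. For each particle $p$, let $w_p(\sigma)$ be the signed number of moves of $p$ along $h$ on a path in $\widetilde X$ from a base vertex to $\sigma$. For a pure braid $g$, the difference $w_p(g)=w_p(g\sigma)-w_p(\sigma)$ does not depend on $\sigma$, and it defines a homomorphism.

In a large product $R$ with blue particle $z$, the other particles $x,y$ move in a common tree, formed by the half-edges at the vertices of $A$. On $R$, the functions $w_x$ and $w_y$ are given by two primitives of the same cochain on this tree, evaluated at the positions of $x$ and $y$. The primitives differ by a constant $\Delta(R)$, and each varies by at most one. Therefore
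$$|w_x-w_y-\Delta(R)|\le1\quad\text{on }R.$$
A large product contained in $R$ has the same blue particle and the same value of $\Delta$.

On the carrier of a hyperplane $J$ labelled by $h$, the function $w_x-w_y$ varies by at most one. So if $g$ is pure and $J$ is linked to $gJ$, then $|w_x(g)-w_y(g)|\le4$ for some pair of particles $x,y$.

Sending one particle around the cycle, with the others parked off it, changes one of the functions $w_p$ by one and fixes the other two. Since $G$ permutes the particles transitively, there is a pure braid $g$ whose three values $w_p(g)$ are $0$, $5$ and $10$. The action has no inversions, so $g$ has a combinatorial axis [Hag07]. This axis crosses a hyperplane $J$ labelled by $h$. The translates $g^kJ$ have the same label, so they are pairwise disjoint and are crossed in order. Proposition 5.1 applies to $J$ and a large power of $g$.

**Case 2: there is a tree branch $T$ at a vertex $a$.** Let $h,h'$ be distinct half-edges at $a$ lying in $T$. Start with all particles in $T$ and pass one of them, $x$, through $a$ from $h$ to $h'$. Then return within $T$ to the initial state, with a different particle $z$ in the initial position of $x$. This is possible because $T$ contains an essential vertex. Let $g$ be the resulting braid.

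The hyperplanes labelled at $a$ are pairwise disjoint. The periodic lift of our loop never crosses the same one twice in succession, so those it crosses are nested. Let $J$, $J'$, $gJ$ be three consecutive ones, dual to $x$ entering $a$, $x$ leaving $a$, and $z$ entering $a$. Cut $\widetilde X$ along all hyperplanes labelled at $a$, and let $W$ be the component between $J'$ and $gJ$. In every state of $W$, all particles lie in $T$.

If a large product meets $W$, then $a\in B$ in the notation of Lemma 2.4, and so $A\subseteq T$. The product is therefore ordinary, and only its blue particle can cross a hyperplane bounding $W$. Assign this particle to the product. A large product disjoint from $W$ lies behind a unique hyperplane bounding $W$, and we assign to it the particle labelling that hyperplane.

Nested large products receive the same particle. A large product meeting $J$ receives $x$, while one meeting $g^kJ$, for $k\ge2$, receives $z$. So $J$ and $g^kJ$ are not linked, and Proposition 5.1 applies to a large power of $g$. ∎

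*Proof of Theorem 2.* Thickness and the upper bounds follow from Propositions 2.5, 4.5 and 4.10. The cubic lower bound is Proposition 5.2. For the quadratic lower bound, $G$ is not cyclic, so it is acylindrically hyperbolic [Gen21, Theorem 1.2] and contains a Morse element [Sis16]. A Morse geodesic in a CAT(0) space has at least quadratic divergence [CS15]. ∎

## 6. Open Questions

On two particles, an exchange at a vertex leaves no third particle to supply a commuting braid. The classes used in Section 4 are then unavailable.

**Question 6.1.** Is $B_2(\Gamma)$ always either relatively hyperbolic or thick? Is there a uniform bound on its order of thickness?

The peripheral structures in Section 3 were chosen to be easy to verify, and need not be minimal.

**Question 6.2.** Is every graph braid group either thick or hyperbolic relative to a finite collection of thick subgroups? Can these subgroups always be described by colourings of the particles?
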